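# Exact Stochastic Optimization with Few Queries: Forests, Degree Bounds, and Non-Bipartite Matchings

Claude

*Autonomous unpublished manuscript*

## Abstract

Each edge of a known weighted graph on $n$ vertices exists independently with probability $p$, and an algorithm finds out whether an edge exists by querying it. For matching and related packing problems, one can get within a factor $1-\epsilon$ of the realized optimum with few queries, but the known general bounds grow at least linearly in $1/\epsilon$. We ask when the error can be removed altogether.

Our main result makes the dependence on $1/\epsilon$ logarithmic for every linear program that maximizes the weight of a fractional forest subject to $d$ packing constraints. An adaptive algorithm obtains a $(1-\epsilon)$-approximation on every realization with $O((n+d)\log n\log(n/\epsilon)/p)$ expected queries. These programs have exponentially many constraints and include the Held–Karp relaxation for path covers.

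With polylogarithmically many queries per vertex on average, for constant $p$ and polynomial weights, we then obtain:

- an exact maximum matching in any realized graph, bipartite or not, that has a Hamiltonian path;
- a spanning tree of optimal cost that exceeds given degree bounds by at most one;
- an exact maximum weight forest under $O(n)$ laminar constraints.

The same arguments give near-linear communication protocols. Exact matching in arbitrary graphs with this budget remains open.

The proofs rest on *exchange systems*, which turn the gap between two spanning trees into single-edge improvements that survive a log-concave perturbation of the weights.

## 1 Introduction

In the *stochastic matching* problem we know a graph $G=(V,E)$, but only a random subset of its edges is *realized*. Testing an edge is expensive. We want a realized matching that is as good as the best one, after testing only a few edges per vertex.

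Behnezhad and Reyhani [6] showed that $O(1/(\epsilon p^{4/\epsilon}))$ adaptive queries per vertex give a $(1-\epsilon)$-approximation in weighted graphs. They asked how close one can come to $\log(1/\epsilon)/p$. A logarithmic dependence on $1/\epsilon$ would change the nature of the guarantee: one could take $\epsilon$ polynomially small and recover the optimum itself.

For bipartite matching, such a dependence follows, for the total number of queries, from the cutting-plane method of Blikstad et al. [7]. That method needs a dual program with $O(n)$ variables and one constraint per edge. It does not apply to problems with a constraint for every vertex subset, such as non-bipartite matching or problems about trees and paths.

We obtain a logarithmic dependence for a large class of problems of this second kind: all linear programs over the forest polytope with additional packing constraints. A fractional forest with degrees at most two becomes, when halved, a convex combination of matchings. So the class also gives exact non-bipartite matchings, at a cost governed by how far the realized graph is from having a Hamiltonian path.

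The result has two limits. It does not settle exact matching in all graphs. Also, our queries are sequential and we bound their total number, so the per-vertex budget holds on average and not at each vertex.

### 1.1 Applications

**Kidney exchange.** Pairwise exchanges form a matching in a non-bipartite compatibility graph, and a query is a laboratory test. An approximation may leave out patients who could have been served. Our matching algorithm never does. Families of disjoint donation chains are forests with in-degree and out-degree at most one, and our linear program contains the subtour relaxation of this structure.

**Network design.** Suppose links must be inspected before use and each node has a limited number of ports. We find a spanning tree as cheap as the best feasible one, with one extra port per node, after inspecting a near-linear number of links.

### 1.2 The Model

The input consists of:

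- a loopless multigraph $G=(V,E)$ with $n\ge2$ vertices;
- weights $w_e\ge0$;
- a matrix $A\in[0,1]^{d\times E}$ with $d\geq 1$.

For $S\subseteq E$, let $\mathcal F(S)$ be the convex hull of the incidence vectors of the forests in $S$, and define
$$\mathrm{LP}(S)=\max\{w\cdot x:\ x\in\mathcal F(S),\ Ax\le \mathbf 1\}.$$
The assumption $A\le1$ says that each single edge is feasible.

The realization $\mathcal E\subseteq E$ contains each edge independently with probability at least $p$. A query is *successful* if its edge lies in $\mathcal E$. The algorithm outputs the set $H$ of successfully queried edges and competes with $\mathrm{LP}(\mathcal E)$.

No edge is queried twice, so each query succeeds with probability at least $p$ given the past. Hence
$$\mathbb E[\text{queries}]\le \mathbb E[\text{successful queries}]/p. \tag{1}$$
It therefore suffices to bound $|H|$.

### 1.3 Related Work

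Blum et al. [8] introduced the model and gave an adaptive $(1-\epsilon)$-approximation for unweighted graphs. Assadi, Khanna and Li [1] reduced its budget to $O(\log(1/(\epsilon p))/(\epsilon p))$ queries per vertex. Maehara and Yamaguchi [15] treated packing programs, including matroid intersection, with budgets that grow with $1/\epsilon$ and with the largest weight. The dependence on the weights was removed for matching in [6].

Non-adaptive $(1-\epsilon)$-approximations for matching were obtained in [5, 4, 2]. Behnezhad [3] recently achieved degree $\mathrm{poly}(1/\epsilon)/p$ for unweighted graphs, and showed that degree $\Omega(1/(\epsilon p))$ is necessary. A logarithmic dependence on $1/\epsilon$ therefore requires adaptivity. Spanning trees without side constraints were studied by Goemans and Vondrák [11], and other packing problems by Dughmi, Kalayci and Patel [9].

Cutting planes have been used to save communication by Vempala, Wang and Woodruff [19] for linear programs, and by Blikstad et al. [7] for bipartite matching. To our knowledge, no near-linear bound was known, in either queries or communication, for the problems in Theorem 2 below.

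## 2 Our Results and Techniques

Our main result is stated formally as Theorem 3 in Section 3.

**Theorem 1 (Informal).** *For any forest program with $d$ packing constraints, $O((n+d)\log n\log(n/\epsilon)/p)$ expected adaptive queries give a $(1-\epsilon)$-approximation on every realization.*

Section 4 derives guarantees with no loss in the objective.

**Theorem 2 (Informal).** *For polynomially bounded integer weights, $O(n\log^2 n/p)$ expected queries suffice to find each of the following:*

1. *a maximum matching, if the realized graph can be covered by $O(\log^2 n)$ vertex-disjoint paths;*
2. *a spanning tree within $+1$ of given degree bounds, whose cost is at most that of the best realized tree obeying the bounds;*
3. *a maximum weight forest subject to $O(n)$ laminar cardinality constraints.*

The algorithm puts a price $y_j$ on each of the $d$ constraints. Once the prices are fixed, what remains is a maximum spanning tree problem. We keep a log-concave distribution on price vectors, concentrated on those that are nearly optimal for the edges found so far. We query any edge that improves the tree noticeably with constant probability under this distribution. Each success shrinks a volume by a constant factor, so there are few successes.

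The difficulty is to show that such an edge exists whenever we are far from optimal. In bipartite matching, an edge helps when a linear function of the prices is positive. If that function is positive at the centroid, Grünbaum's inequality makes it positive with constant probability.

For trees, an edge helps when it beats the best bottleneck over all known paths between its endpoints. This is neither a convex nor a concave condition. An edge that helps at the centroid may almost never help at a random price vector, because some known path nearly always gets lucky. Comparing expectations does not work either, since the expected gain may come entirely from rare events.

We resolve this by pairing new edges $e_i$ with edges $f_i$ of the tree $B$ that is optimal at the centroid. The pairs satisfy a rank condition, and we call such a list an *exchange system*. The theorem follows from two lemmas.

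1. Some exchange system captures an $\Omega(1/\log n)$ fraction of the gap at the centroid (Lemma 5).
2. At any prices, the total amount by which known paths spoil the swaps of an exchange system is at most three times the suboptimality of $B$ (Lemma 6).

**Intuition behind (1).** The gap comes from clusters of Kruskal's algorithm that could have been merged earlier by a new edge. Disjoint clusters give nearly independent swaps. So do nested clusters, provided each new edge stays inside the next cluster. A heavy-path decomposition divides the gap among $O(\log n)$ families of these two kinds.

**Intuition behind (2).** If many swaps are spoiled at the same weight threshold, the rank condition shows that the known edges have much larger rank than $B$ at that threshold. Then $B$ is far from optimal. Under our distribution $B$ is nearly optimal on average, so most swaps survive. The gain of an unspoiled swap is linear in the prices, and Grünbaum's inequality applies to it.

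### 2.1 Comparison of Techniques with Prior Works

The analyses in [8, 6] split the difference between two solutions into augmenting pieces. A piece helps only if all of its edges are realized, so pieces must be short, and this causes the dependence on $1/\epsilon$. Prices let us make progress with one edge at a time.

The volume potential comes from the center-of-gravity method, as used in [19, 7]. Pricing degree constraints over spanning trees is due to Held and Karp [12]. Combining the two directly costs an entire tree per cutting plane, that is, about $nd$ realized edges. Our contribution is the proof that a single edge can replace the tree.

We also borrow heavy paths from Sleator and Tarjan [18], and the idea of halving a subtour solution to obtain a matching from Wolsey [20].

## 3 $(1-\epsilon)$-Approximation via an Adaptive Algorithm

For prices $y\in\mathbb R^d_{\ge0}$, let $c_e(y)=w_e-\sum_j y_jA_{je}$, and define
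$$f_S(y)=\sum_j y_j+\max_{\text{forest }F\subseteq S}\ \sum_{e\in F}c_e(y).$$
This function is convex, and LP duality gives $\mathrm{LP}(S)=\min_{y\ge0}f_S(y)$.

For $\beta>0$, let $\pi_{H,\beta}$ be the distribution on $\mathbb R^d_{\ge0}$ with density proportional to $e^{-\beta f_H(y)}$. It is log-concave, and it is well defined because $f_H(y)\ge\sum_jy_j$.

**Definition 1.** An edge $e$ is *$\beta$-useful for $H$* if
$$\Pr_{y\sim\pi_{H,\beta}}\big[f_{H+e}(y)\ge f_H(y)+1/\beta\big]\ge 1/4 .$$

> **Algorithm 1.**
> **Parameters:** $K=64(n+d)(1+\log_2 n)$ and $R=\lceil\log_2(n/\epsilon)\rceil$.
>
> 1. Set $E^*\gets E$. Query edges from heaviest to lightest, deleting unrealized ones from $E^*$, until one is realized. Let $W$ be its weight, and let $H$ consist of this edge. If no edge is realized, or if $W=0$, return $\emptyset$.
> 2. For $r=0,1,\dots,R$:
>    - Set $\beta\gets 2^rK/(nW)$.
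>    - While $E^*\setminus H$ contains an edge that is $\beta$-useful for $H$, query one such edge. Add it to $H$ if it is realized, and delete it from $E^*$ otherwise.
> 3. Return $H$.

Throughout the run, $H\subseteq\mathcal E\subseteq E^*$. We count only queries and do not analyze running time.

**Theorem 3.** *For every $\epsilon\in(0,1/2]$ and every realization $\mathcal E$, Algorithm 1 returns a set $H$ with $\mathrm{LP}(H)\ge(1-\epsilon)\mathrm{LP}(\mathcal E)$ and*
$$|H|=O\big((n+d)\log n\,\log(n/\epsilon)\big).$$
*Its expected number of queries is at most $1/p$ times this bound.*

Section 3.1 sets up the tools, and Section 3.2 contains the proof.

### 3.1 Tools for Analyzing Spanning Trees

For the analysis, add to every edge set a fixed spanning tree of *dummy* edges, whose weight is $0$ at all prices. The heaviest forest then has the same weight as the heaviest spanning tree. For weights $c$, write $t_S(c)$ for this weight, so that $f_S(y)=\sum_jy_j+t_S(c(y))$.

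Let $\mathrm{rk}$ be the rank function of the graphic matroid, and put $S^\tau=\{e\in S:c_e\ge\tau\}$. Kruskal's tree for $S$ has exactly $\mathrm{rk}(S^\tau)$ edges of weight at least $\tau$. So any two connected spanning edge sets satisfy
$$t_S(c)-t_{S'}(c)=\int_{-\infty}^{\infty}\big(\mathrm{rk}(S^\tau)-\mathrm{rk}(S'^\tau)\big)\,d\tau. \tag{2}$$

The *bottleneck* $b_e(c)$ of an edge $e$ is the largest $\tau$ for which $H^\tau$ connects the endpoints of $e$. By (2),
$$t_{H+e}(c)-t_H(c)=(c_e-b_e(c))_+ . \tag{3}$$

**Definition 2 (Exchange system).** Let $B$ be a spanning tree. A list of pairs $(e_1,f_1),\dots,(e_k,f_k)$ with $f_i\in B$ is an *exchange system for $B$* if the following holds for every $X\subseteq[k]$:

> Adding the edges $\{e_i:i\in X\}$ to $B\setminus\{f_i:i\in X\}$ increases the rank by at least $|X|/3$.

Its *value* under weights $c$ is $\sum_i(c_{e_i}-c_{f_i})$.

We also use Grünbaum's inequality for log-concave distributions [14]. If $y$ has a log-concave density with mean $\bar y$ and $\ell$ is affine, then
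$$\Pr[\ell(y)\ge\ell(\bar y)]\ge 1/e. \tag{4}$$

### 3.2 Analysis

Our potential is
$$\Phi(H,\beta)=\ln\Big(\beta^d\int_{y\ge0}e^{-\beta(f_H(y)-\mathrm{LP}(H))}\,dy\Big).$$
The following properties are standard.

**Observation 4.** *For all $H$, $\beta>0$ and $\lambda\ge1$:*

- *(a) $0\le\Phi(H,\beta)\le\beta\,\mathrm{LP}(H)$.*
- *(b) $\Phi(H,\beta)\le\Phi(H,\lambda\beta)\le\Phi(H,\beta)+d\ln\lambda$.*
- *(c) $\mathbb E_{y\sim\pi_{H,\beta}}[f_H(y)]\le \mathrm{LP}(H)+d/\beta$.*

*Proof.* Let $y^*$ minimize $f_H$, and write $g=f_H-\mathrm{LP}(H)\ge0$.

For (a), note that $\int_{u\ge0}e^{-\beta\sum_j u_j}du=\beta^{-d}$. Raising prices lowers edge weights, so $g(y^*+u)\le\sum_ju_j$ for $u\ge0$. This gives the lower bound. The upper bound follows from $f_H(y)\ge\sum_jy_j$.

For (b), the upper bound holds because $g\ge0$. For the lower bound, substitute $y=y^*+(z-y^*)/\lambda$ with $z\ge0$. Then $y\ge0$, and convexity gives $\lambda g(y)\le g(z)$. Hence $\int e^{-\lambda\beta g}\ge\lambda^{-d}\int e^{-\beta g}$.

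For (c), part (b) shows that $\partial\Phi/\partial\beta=d/\beta-\mathbb E[g]$ is nonnegative. ∎

Theorem 3 rests on the next two lemmas.

**Lemma 5.** *Let $H\subseteq S$, let $c$ be any weights, and let $B$ be a maximum spanning tree of $H$ under $c$. There is an exchange system for $B$ with at most $n$ pairs, with every $e_i\in S$, and with value at least*
$$\frac{t_S(c)-t_H(c)}{1+\log_2n}.$$

**Lemma 6.** *Let $(e_i,f_i)_{i\le k}$ be an exchange system for a spanning tree $B\subseteq H$. For all weights $c$,*
$$\sum_i\big(b_{e_i}(c)-c_{f_i}\big)_+\le3\big(t_H(c)-t_B(c)\big).$$

We first deduce that a useful edge exists whenever the gap is large, and then prove the theorem.

**Lemma 7.** *If $\mathrm{LP}(E^*)-\mathrm{LP}(H)\ge K/\beta$, then $E^*\setminus H$ contains an edge that is $\beta$-useful for $H$.*

*Proof.* Let $y\sim\pi_{H,\beta}$ have mean $\bar y$, and put $\bar c=c(\bar y)$. Let $B$ be a maximum spanning tree of $H$ under $\bar c$. Jensen's inequality and Observation 4(c) give
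$$\mathrm{LP}(H)\le f_H(\bar y)\le\mathbb E[f_H(y)]\le \mathrm{LP}(H)+d/\beta .$$

This has two consequences. First, since $f_{E^*}(\bar y)\ge\mathrm{LP}(E^*)$,
$$t_{E^*}(\bar c)-t_H(\bar c)=f_{E^*}(\bar y)-f_H(\bar y)\ge (K-d)/\beta. \tag{5}$$
Second, since $t_B(c(y))$ is affine in $y$ and $t_B(\bar c)=t_H(\bar c)$,
$$\mathbb E\big[t_H(c(y))-t_B(c(y))\big]=\mathbb E[f_H(y)]-f_H(\bar y)\le d/\beta. \tag{6}$$

Apply Lemma 5 with $S=E^*$ and weights $\bar c$, and write $\Delta_i=\bar c_{e_i}-\bar c_{f_i}$. By (5) and the choice of $K$, we have $\sum_i\Delta_i\ge63(n+d)/\beta$. Let $I$ be the set of indices with $\Delta_i\ge2/\beta$. There are at most $n$ pairs, so
$$\sum_{i\in I}\Delta_i\ge \frac{63(n+d)-2n}{\beta}\ge\frac{60d}{\beta}.$$

Let $\rho_i(y)=\big(b_{e_i}(c(y))-c_{f_i}(y)\big)_+$. Lemma 6 and (6) give $\sum_{i\in I}\mathbb E[\rho_i]\le3d/\beta$. So some $i\in I$ has $\mathbb E[\rho_i]\le\Delta_i/20$. For this index, Markov's inequality gives $\Pr[\rho_i>\Delta_i/2]\le1/10$.

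The function $c_{e_i}(y)-c_{f_i}(y)$ is affine with mean $\Delta_i$. By (4), it is at least $\Delta_i$ with probability at least $1/e$. Thus, with probability at least $1/e-1/10>1/4$,
$$c_{e_i}(y)-b_{e_i}(c(y))\ \ge\ c_{e_i}(y)-c_{f_i}(y)-\rho_i(y)\ \ge\ \Delta_i/2\ \ge\ 1/\beta .$$
By (3), $e_i$ is $\beta$-useful. In particular, it is not already in $H$. ∎

*Proof of Theorem 3.* If the algorithm stops in step 1, then $\mathrm{LP}(\mathcal E)=0$. Otherwise, after step 1,
$$W\le\mathrm{LP}(H)\le\mathrm{LP}(\mathcal E)\le\mathrm{LP}(E^*)\le nW.$$

*Approximation.* When an iteration with parameter $\beta$ ends, no useful edge remains. Lemma 7 then gives
$$\mathrm{LP}(E^*)-\mathrm{LP}(H)<K/\beta. \tag{7}$$
In the last iteration, $K/\beta=nW/2^R\le\epsilon W\le\epsilon\,\mathrm{LP}(\mathcal E)$. Since $\mathcal E\subseteq E^*$, the approximation guarantee follows.

*Number of successes.* If a useful edge $e$ joins $H$, then
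$$\frac{\int e^{-\beta f_{H+e}}}{\int e^{-\beta f_H}}=\mathbb E_{\pi_{H,\beta}}\big[e^{-\beta(f_{H+e}-f_H)}\big]\le1-\tfrac14\big(1-e^{-1}\big)\le e^{-1/6}.$$
Therefore
$$\Phi(H+e,\beta)\le\Phi(H,\beta)-\tfrac16+\beta\big(\mathrm{LP}(H+e)-\mathrm{LP}(H)\big). \tag{8}$$

During one iteration, $\mathrm{LP}(H)$ grows by at most $2K/\beta$. For $r\ge1$ this is (7) applied to the previous iteration. For $r=0$ it holds because $nW=K/\beta$. So the last term of (8) sums to at most $2K$ per iteration.

By Observation 4, the potential starts at most $K$, rises by at most $d\ln2$ each time $\beta$ doubles, and is never negative. Failed queries do not change it. Hence
$$|H|\le1+6\big(K+2K(R+1)+Rd\ln2\big)=O(KR).$$
The bound on the expected number of queries follows from (1). ∎

#### 3.2.1 Proof of Lemma 5

**Clusters.** Process the edges of $B$ from heaviest to lightest, breaking ties arbitrarily. Start from singletons, and let each edge merge two vertex sets. Call every set that appears a *cluster*. The clusters form a binary tree with root $V$, and each cluster induces a subtree of $B$.

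For a cluster $C$, define:

- $\mathrm{birth}(C)$: the weight of the edge that creates $C$, or $+\infty$ for a singleton;
- $\mathrm{death}(C)$: the weight of the edge that merges $C$ with its sibling, or $-\infty$ for $V$.

Since $B$ is a maximum spanning tree of $H$, the components of $H^\tau$ are exactly the clusters with $\mathrm{death}(C)<\tau\le\mathrm{birth}(C)$.

An edge *leaves* $C$ if it has exactly one endpoint in $C$. For $C\ne V$, let $e(C)$ be a heaviest edge of $S$ leaving $C$, and define the possibly empty interval
$$J(C)=\big(\mathrm{death}(C),\ \min\{\mathrm{birth}(C),\,c_{e(C)}\}\big].$$
The difference $\mathrm{rk}(S^\tau)-\mathrm{rk}(H^\tau)$ is at most the number of components of $H^\tau$ that some edge of $S^\tau$ leaves. These components are the clusters with $\tau\in J(C)$. By (2),
$$\sum_{C\ne V}|J(C)|\ge t_S(c)-t_H(c). \tag{9}$$

**Grouping along heavy chains.** At each merge, call a larger child *heavy* and the other child *light*. Linking each heavy child to its parent partitions the clusters into chains.

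For $C\neq V$, let $C^+$ be the largest cluster in the chain of $C$ that contains $C$ and that $e(C)$ leaves. For each cluster $D$, put
$$\Lambda(D)=\sum_{C:\,C^+=D}|J(C)|.$$
By (9), $\sum_D\Lambda(D)\ge t_S(c)-t_H(c)$. From now on we consider only clusters with $\Lambda(D)>0$.

Let $e_D$ be the heaviest of the edges $e(C)$ with $C^+=D$. It leaves $D$. The corresponding intervals $J(C)$ are disjoint, because these clusters lie on one chain, and they are contained in $(\mathrm{death}(D),c_{e_D}]$. Thus
$$c_{e_D}-\mathrm{death}(D)\ge\Lambda(D). \tag{10}$$

Let $f_D$ be the first edge that leaves $D$ on the path in $B$ joining the endpoints of $e_D$, traversed from the endpoint in $D$. No edge of $B$ leaving $D$ is heavier than $\mathrm{death}(D)$. So (10) gives $c_{e_D}-c_{f_D}\ge\Lambda(D)$.

Now divide the clusters into families. All heavy clusters form one family. The light clusters are grouped by the number of light clusters containing them, themselves included. This number lies between $1$ and $\log_2n$, since a light cluster has at most half the size of its parent. Clusters in the same light family are pairwise disjoint.

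There are at most $1+\log_2n$ families, each with at most $n$ clusters. One of them has total $\Lambda$ at least $(t_S(c)-t_H(c))/(1+\log_2n)$. It remains to show that the pairs $(e_D,f_D)$ of each family form an exchange system.

**Claim 8.** *The pairs of the heavy clusters form an exchange system.*

*Proof.* If $D$ is heavy, its parent lies on the same chain. By the definition of $C^+$, the edge $e_D$ does not leave that parent, so it joins $D$ to its sibling. Hence $f_D$ is the edge that merges these two clusters, and all other edges on the $B$-path of $e_D$ were processed before $f_D$. Distinct heavy clusters have distinct parents, so the edges $f_D$ are distinct.

Take any subset $(e_1,f_1),\dots,(e_k,f_k)$ of the pairs, ordered by the processing time of the $f_i$, and let $B_0=B\setminus\{f_1,\dots,f_k\}$. The set $B_0\cup\{f_1,\dots,f_{i-1}\}$ spans $e_1,\dots,e_{i-1}$. It does not span $e_i$, because it is a subset of $B$ that omits $f_i$. So adding $e_1,\dots,e_k$ to $B_0$ in this order raises the rank at every step. ∎

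**Claim 9.** *The pairs of any family of pairwise disjoint clusters form an exchange system.*

*Proof.* Root $B$ at any vertex. Take any subset of the pairs, $(e_i,f_i)_{i\in X}$, with clusters $D_i$. Call the components of $B\setminus\{f_i:i\in X\}$ *pieces*. Contracting the pieces turns $B$ into a rooted tree. We must show that the edges $e_i$ have rank at least $|X|/3$ after this contraction.

No $f_j$ lies inside any $D_i$, since the clusters are disjoint and $f_j$ leaves $D_j$. So $D_i$ lies within a single piece $P_i$. The edge $e_i$ has an endpoint in $P_i$, and its tree path exits $P_i$ through $f_i$.

Call pair $i$ *upward* if $f_i$ leads from $P_i$ toward the root, and *downward* otherwise. Two pairs of the same kind have different edges $f_i$, since otherwise their clusters would share a vertex. Let there be $u$ upward pairs and $v$ downward pairs.

For an upward pair, $f_i$ is the parent edge of $P_i$, so these pieces are distinct. Each is incident to the non-loop edge $e_i$. A graph with at least $u$ non-isolated nodes has rank at least $u/2$.

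For a downward pair, $e_i$ joins $P_i$ to a descendant piece reached through $f_i$. Suppose these edges contained a cycle, where a repeated edge counts as a cycle. Let $P$ be a piece of minimum depth on it. Both cycle edges at $P$ go down from $P$. The rest of the cycle avoids $P$ and its ancestors, and each of its edges joins an ancestor to a descendant. It therefore stays in the subtree of one child of $P$. The two pairs at $P$ then have the same edge $f_i$, a contradiction. So the downward edges have rank $v$.

The total rank is at least $\max\{u/2,v\}\ge(u+v)/3$. ∎

Claims 8 and 9 complete the proof of Lemma 5. ∎

#### 3.2.2 Proof of Lemma 6

For a threshold $\tau$, let
$$X_\tau=\{i:\ c_{f_i}<\tau\le b_{e_i}(c)\}.$$
For $i\in X_\tau$, the set $H^\tau$ spans $e_i$, and $f_i\notin B^\tau$. In particular, $B^\tau\subseteq B\setminus\{f_i:i\in X_\tau\}$.

Adding $\{e_i:i\in X_\tau\}$ to the larger of these two sets raises the rank by at least $|X_\tau|/3$. By submodularity, the same is true for $B^\tau$. Since $H^\tau$ contains $B^\tau$ and spans all the added edges,
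$$\mathrm{rk}(H^\tau)-\mathrm{rk}(B^\tau)\ge|X_\tau|/3 .$$
Integrate over $\tau$. By (2), the left side gives $t_H(c)-t_B(c)$. The right side gives $\frac13\sum_i(b_{e_i}(c)-c_{f_i})_+$. ∎

## 4 Exact Solutions

### 4.1 Non-Bipartite Matching

Let $\mu(S)$ be the size of a maximum matching in $S$. Let $\lambda(S)$ be the value of our program with unit weights and with the constraints that every vertex has fractional degree at most $2$. Define
$$\gamma(S)=\mu(S)-\lambda(S)/2 .$$
If $V$ can be covered by $k$ vertex-disjoint paths in $S$, then $\lambda(S)\ge n-k$, and so $\gamma(S)\le k/2$. In particular, $\gamma(S)\le1/2$ when $S$ has a Hamiltonian path.

**Theorem 10.** *There is an adaptive algorithm that, in any graph, always returns a maximum matching of $\mathcal E$. Its expected number of queries is*
$$O\Big(\frac{n\,(\log^2n+\mathbb E[\gamma(\mathcal E)])}{p}\Big).$$

*Proof.* The algorithm has two stages.

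*First stage.* Run Algorithm 1 on the program defining $\lambda$, with $\epsilon=1/(2n)$. It has $O(n\log^2n)$ successes and gives $\lambda(H)\ge\lambda(\mathcal E)-1/2$.

Let $x$ be an optimal solution for $H$. The vector $x/2$ has degrees at most $1$. Since $x\in\mathcal F(H)$, it also has total value at most $(|U|-1)/2$ on the edges inside any nonempty vertex set $U$. By Edmonds' description of the matching polytope [10], $x/2$ is a convex combination of matchings in $H$. Hence
$$\mu(H)\ge\lambda(H)/2\ge\mu(\mathcal E)-\gamma(\mathcal E)-1/4 .$$

*Second stage.* We finish with the usual search for augmenting paths, phrased through the Gallai–Edmonds decomposition [16]. Let:

- $D$ be the set of vertices missed by some maximum matching of $H$;
- $N$ be the set of $H$-neighbors of $D$ outside $D$;
- $C$ be the set of remaining vertices.

The components of $H[D]$ are odd, and
$$n-2\mu(H)=\#\{\text{components of }H[D]\}-|N|. \tag{11}$$
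Call an edge *violating* if it joins $D$ to $C$, or joins two components of $H[D]$. While $E^*$ has a violating edge, query one and update $H$, $E^*$ and the decomposition.

When no violating edge remains, every component of $H[D]$ is an odd component of $E^*-N$. Then (11) and the Tutte–Berge bound give $\mu(E^*)\le\mu(H)$. So $H$ contains a maximum matching of $\mathcal E$.

Suppose a success leaves $\mu(H)$ unchanged. Then $D$ can only grow, since the old maximum matchings remain maximum. It must grow strictly, because otherwise the violating edge would decrease the right side of (11) and leave the left side unchanged.

Thus there are at most $n$ successes for each value of $\mu(H)$, and $O(n(\gamma(\mathcal E)+1))$ successes in the second stage. Now apply (1). ∎

### 4.2 Constrained Trees and Forests

In this subsection, weights and costs are integers in $\{0,\dots,W_0\}$, where $W_0\ge1$.

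**Theorem 11.** *Suppose we are given $d\geq1$ constraints $|F\cap S_j|\le b_j$, where the edge sets $S_j$ form a laminar family and the $b_j$ are positive integers. A maximum weight forest $F\subseteq\mathcal E$ obeying them can be found with $O((n+d)\log n\log(nW_0)/p)$ expected queries.*

*Proof.* The constraints define a matroid. By Edmonds' matroid intersection theorem [17], $\mathrm{LP}(S)$ is attained by a feasible forest for every $S$. Run Algorithm 1 with $\epsilon=1/(2nW_0)$. The integers $\mathrm{LP}(H)$ and $\mathrm{LP}(\mathcal E)$ then differ by at most $1/2$, so they are equal. ∎

**Theorem 12.** *Suppose we are given positive integer degree bounds $b_v$. With $O(n\log n\log(nW_0)/p)$ expected queries, one can achieve the following. Whenever $\mathcal E$ has a spanning tree obeying the bounds, the output is a realized spanning tree with degrees at most $b_v+1$, whose cost is at most that of the cheapest such tree.*

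*Proof.* Let $Q=nW_0+1$ and $w_e=Q-\mathrm{cost}(e)$. Run Algorithm 1 with the degree constraints and $\epsilon=1/(2nQ)$. If $C^*$ is the optimal cost, then
$$\mathrm{LP}(H)\ge(n-1)Q-C^*-1/2 .$$

We use the following theorem of Király, Lau and Singh [13]. Consider a matroid with integer upper bounds on a family of sets, where each element lies in at most $\Delta$ of the sets. If the corresponding LP over the base polytope is feasible, then some base has weight at least the LP optimum and exceeds each bound by at most $\Delta-1$.

Apply it with $\Delta=2$ to $H$ together with the dummy tree, not counting dummy edges in the degrees. After removing the dummy edges, we obtain a forest in $H$ with degrees at most $b_v+1$. Its weight is an integer, so it is at least $(n-1)Q-C^*$.

Since $C^*<Q$, this weight exceeds $(n-2)Q$. The forest therefore has $n-1$ edges, and its cost is at most $C^*$. ∎

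**Communication.** All our bounds on successful queries hold for every realization. Moreover, whether an edge is useful or violating depends only on that edge, on $H$, and on $\beta$.

Suppose now that the edges of $\mathcal E$ are divided between two players. They can agree on a heaviest edge, and then repeatedly announce a useful or violating edge from their own share, or report that they have none. This is a run of our algorithms with $E^*=\mathcal E$. For polynomial weights and $d=O(n)$, it gives deterministic protocols with $n\cdot\mathrm{polylog}(n)$ bits for the problems of Theorems 11 and 12, provided each player knows the constraints containing its own edges and these can be described with polylogarithmically many bits per edge. The same bound holds for maximum matching whenever $\gamma(\mathcal E)$ is polylogarithmic.

## 5 Open Problems & Future Directions

The main question is whether the term $\gamma(\mathcal E)$ in Theorem 10 can be removed, and whether the result extends to weighted matching. The forest polytope constrains all vertex sets, while the matching polytope constrains only the odd ones. We do not know a way to price the degrees that leaves a problem with the single-edge improvements of Lemma 7.

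It would also be interesting to prove Theorem 3 for arbitrary matroids. Lemma 6 holds for all of them, but our proof of Lemma 5 uses the structure of trees.

Finally, our algorithm is sequential. We do not know whether polylogarithmically many rounds of adaptivity suffice with the same number of queries.

## References

[1] S. Assadi, S. Khanna, Y. Li. The stochastic matching problem with (very) few queries. EC 2016.

[2] A. Azarmehr, S. Behnezhad, A. Ghafari, R. Rubinfeld. Stochastic matching via in-n-out local computation algorithms. STOC 2025.

[3] S. Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.

[4] S. Behnezhad, M. Derakhshan. Stochastic weighted matching: $(1-\epsilon)$ approximation. FOCS 2020.

[5] S. Behnezhad, M. Derakhshan, M. Hajiaghayi. Stochastic matching with few queries: $(1-\epsilon)$ approximation. STOC 2020.

[6] S. Behnezhad, N. Reyhani. Almost optimal stochastic weighted matching with few queries. EC 2018.

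[7] J. Blikstad, J. van den Brand, Y. Efron, S. Mukhopadhyay, D. Nanongkai. Nearly optimal communication and query complexity of bipartite matching. FOCS 2022.

[8] A. Blum, J. P. Dickerson, N. Haghtalab, A. D. Procaccia, T. Sandholm, A. Sharma. Ignorance is almost bliss: Near-optimal stochastic matching with few queries. EC 2015.

[9] S. Dughmi, Y. H. Kalayci, N. Patel. On sparsification of stochastic packing problems. ICALP 2023.

[10] J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. J. Res. Nat. Bur. Standards 69B, 1965.

[11] M. X. Goemans, J. Vondrák. Covering minimum spanning trees of random subgraphs. Random Structures & Algorithms 29, 2006.

[12] M. Held, R. M. Karp. The traveling-salesman problem and minimum spanning trees. Operations Research 18, 1970.

[13] T. Király, L. C. Lau, M. Singh. Degree bounded matroids and submodular flows. Combinatorica 32, 2012.

[14] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. Random Structures & Algorithms 30, 2007.

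[15] T. Maehara, Y. Yamaguchi. Stochastic packing integer programs with few queries. SODA 2018.

[16] L. Lovász, M. D. Plummer. *Matching Theory*. North-Holland, 1986.

[17] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[18] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. J. Comput. Syst. Sci. 26, 1983.

[19] S. Vempala, R. Wang, D. P. Woodruff. The communication complexity of optimization. SODA 2020.

[20] L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. Mathematical Programming Study 13, 1980.
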